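\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\title{Ore's Conjecture for $k=4$ by Induction on Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph is $4$-\emph{critical} if it is minimal, under taking subgraphs, among the graphs
with no $3$-coloring. Kostochka and Yancey proved that such a graph on $n$ vertices has at
least $(5n-2)/3$ edges. This settled the case $k=4$ of Ore's Conjecture and gave a short proof
of Gr\"otzsch's Theorem. We give a simpler proof of their bound by strengthening it:
whenever the vertex set of a $4$-critical graph is split into $t\geq 2$ parts,
at least $(5t-2)/3$ edges join different parts. With induction on $t$, the first of the two main
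lemmas of the original proof becomes immediate. The second, harder one is not needed.
\end{abstract}

\section{Introduction}

A $k$-\emph{coloring} of a graph assigns one of $k$ colors to each vertex so that no edge
is \emph{monochromatic}, that is, has the same color at both ends. A graph is
$k$-\emph{critical} if it has no $(k-1)$-coloring while all its proper subgraphs have one.
Any graph without a $(k-1)$-coloring has a $k$-critical subgraph, so lower bounds on the
density of critical graphs give coloring theorems for sparse graphs.

Write $f_k(n)$ for the least number of edges that a $k$-critical graph of order $n$ can have.
The first nontrivial bounds on $f_k(n)$ are due to Dirac~\cite{D57} and Gallai~\cite{Ga}.
In 1967, Ore~\cite{O} conjectured that $f_k(n+k-1)-f_k(n)=(k+1)(k-2)/2$ whenever $k\geq 4$ and
$n\geq k+2$. Kostochka and Yancey~\cite{KY1} determined $f_k(n)$ asymptotically for every $k$.
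For $k=4$ their result reads as follows.

\begin{theorem}[Kostochka and Yancey~\cite{KY1,KY2}]\label{main}
Every $4$-critical graph on $n$ vertices has at least $\left\lceil\frac{5n-2}{3}\right\rceil$ edges.
\end{theorem}

The bound is attained for all $n\geq 6$, so Ore's Conjecture holds for $k=4$.
In~\cite{KY2}, Kostochka and Yancey gave a separate short proof of Theorem~\ref{main}
and derived a classical result from it.

\begin{theorem}[Gr\"otzsch~\cite{Gr}]\label{gr}
A planar graph without triangles has a $3$-coloring.
\end{theorem}

The proof in~\cite{KY2} studies the \emph{potential} $5|A|-3|E(G[A])|$ of the proper subsets $A$,
with $|A|\geq 2$, of the vertex set of a smallest counterexample $G$. Most of the work goes into two
lemmas. The first says that the potential is at least $6$. It is proved by coloring $G[A]$,
collapsing the color classes onto a triangle, and pulling back a critical subgraph of the
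resulting graph. The second says that only triangles have potential exactly $6$. For this one adds an
edge to $G[A]$, obtains a special coloring by induction, collapses again, and examines how the
critical subgraph meets the triangle. Dvo\v{r}\'ak's exposition~\cite{Dv} takes the same route.

The aim of this note is to do without both arguments. Two changes make this possible.
First, we count the edges between the parts of an arbitrary partition of $V(G)$.
The first lemma then follows just by merging parts, with no coloring at all.
Second, we do not classify the sets of potential $6$. We fix a largest proper set of potential at
most $6$ and count edges only outside it.

The potential, the reduction at two adjacent vertices of degree $3$, and the plan of showing that
such vertices span only a matching are taken from~\cite{KY2}. Submodularity is a standard tool
in potential arguments. Inequalities over all vertex partitions go back to the tree-packing
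theorem of Tutte and Nash-Williams, and potentials of partitions have been applied to flows by
Cranston and Li~\cite{CL} and by Dvo\v{r}\'ak and Mohar~\cite{DM}.

Section~2 contains the proof of Theorem~\ref{main}, which relies on no outside result.
Section~3 recalls how Theorem~\ref{gr} follows. Graphs are finite and simple unless they are called
multigraphs. We write $G[X]$ for the subgraph induced by $X$, and say that an edge \emph{leaves} $X$
if exactly one of its ends is in $X$.

\section{Proof of Theorem~\ref{main}}

Theorem~\ref{main} is the case of the next statement in which every part is a single vertex.

\begin{theorem}\label{partition}
Let $G$ be a $4$-critical graph and let $P$ be a partition of $V(G)$ into $t\geq 2$ nonempty parts.
Then at least $\frac{5t-2}{3}$ edges of $G$ join different parts.
\end{theorem}

Our colors are the elements of $\mathbb{Z}_3$. To \emph{shift} a set $X$ of colored vertices is to add
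the same element of $\mathbb{Z}_3$ to all their colors. This does not change which edges inside $X$ are
monochromatic, and each edge leaving $X$ is monochromatic after exactly one of the three shifts.

\begin{fact}[Dirac~\cite{D53}]\label{cut}
If $G$ is $4$-critical and $\emptyset\neq X\subsetneq V(G)$, then at least three edges leave $X$.
\end{fact}

\begin{proof}
Take $3$-colorings of $G[X]$ and $G-X$. If at most two edges left $X$, then some shift of $X$ would
give a $3$-coloring of $G$.
\end{proof}

Assume that Theorem~\ref{partition} fails, and among all counterexamples $(G,P)$ choose one with the
smallest~$t$. By Fact~\ref{cut}, $t\geq 3$.

\begin{defn}
Let $Q$ be the loopless multigraph with vertex set $P$ that has one edge $XY$ for each edge of $G$
between distinct parts $X$ and $Y$. The \emph{potential} of a set $A\subseteq P$ is
$\rho(A)=5|A|-3|E(Q[A])|$.
\end{defn}

Since $(G,P)$ is a counterexample, $\rho(P)\geq 3$. Counting edges shows that $\rho$ is submodular:
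\begin{equation}\label{sub}
\rho(A\cup B)\leq \rho(A)+\rho(B)-\rho(A\cap B)\qquad\mbox{for all } A,B\subseteq P.
\end{equation}

\begin{claim}\label{gap}
If $A\subsetneq P$ and $|A|\geq 2$, then $\rho(A)\geq 6$.
\end{claim}

\begin{proof}
Merge the parts in $A$ into one. The new partition has at least $2$ and fewer than $t$ parts, so it
satisfies Theorem~\ref{partition}. This says that $\rho(P)-\rho(A)+5\leq 2$.
\end{proof}

In particular, $Q$ is simple, since the ends of a multiple edge would form a set of potential at most~$4$.

\begin{claim}\label{reduction}
Let $X$ and $Y$ be adjacent vertices of degree $3$ in $Q$, and let $U$ and $W$ be the other neighbors
of $X$. Then some set $A\subseteq P\setminus\{Y\}$ contains $X,U,W$ and has $\rho(A)\leq 6$.
\end{claim}

\begin{proof}
If $UW\in E(Q)$, take $A=\{X,U,W\}$. Otherwise, let $e_U,e_W,e_Y$ be the edges of $G$ from $X$ to
$U,W,Y$, respectively. Form $G'$ from $G-Y$ by contracting $e_U$ and $e_W$ and discarding repeated edges.
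No loop arises, as no edge joins $U$ to $W$.

Suppose $G'$ has a $3$-coloring. It assigns colors to $G-Y$ so that exactly $e_U$ and $e_W$ are
monochromatic. Take a $3$-coloring of $G[Y]$, and shift $Y$ so that neither of the two edges other than
$e_Y$ that leave $Y$ is monochromatic. Both nonzero shifts of $X$ repair $e_U$ and $e_W$, and at most one
of them makes $e_Y$ monochromatic. So $G$ has a $3$-coloring, which is false.

Hence $G'$ has a $4$-critical subgraph $F$. Let $Z$ be the image of $X\cup U\cup W$ in $G'$.
The graph $G'-Z$ is $3$-colorable, being a proper subgraph of $G$. So is $G'[Z]$: take a $3$-coloring of
$G[X\cup U\cup W]$ and shift $U$ and $W$ to make $e_U$ and $e_W$ monochromatic.
Thus $F$ has vertices both inside and outside $Z$.

Let $A$ consist of $X,U,W$ and the other parts that meet $F$. These other parts and $Z$ divide $V(F)$
into $|A|-2$ nonempty sets, where $2\leq |A|-2<t$. At most $|E(Q[A])|-2$ edges of $F$ join different
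sets. By the minimality of $t$,
\[
\rho(A)-4=5(|A|-2)-3\bigl(|E(Q[A])|-2\bigr)\leq 2. \qedhere
\]
\end{proof}

Fix a largest set $R\subsetneq P$ with $\rho(R)\leq 6$. It is nonempty, because a single part has
potential~$5$. Let $S=P\setminus R$, and let $L$ consist of the members of $S$ that have degree $3$ in $Q$.

\begin{claim}\label{matching}
The edges of $Q[L]$ form a matching.
\end{claim}

\begin{proof}
Suppose $X\in L$ has neighbors $Y_1,Y_2\in L$ and a third neighbor $U$. For $i=1,2$,
Claim~\ref{reduction} gives a set $A_i$ with $\rho(A_i)\leq 6$ that contains $X,U,Y_{3-i}$ but not $Y_i$.
The set $(A_1\cap A_2)\setminus\{X\}$ contains $U$, so by Claim~\ref{gap} its potential is at least $5$.
It contains no other neighbor of $X$, so $\rho(A_1\cap A_2)\geq 5+5-3=7$. By~\eqref{sub},
$\rho(A_1\cup A_2)\leq 5$, and Claim~\ref{gap} forces $A_1\cup A_2=P$.

Since $|R|\geq |A_1|\geq 3$, one of the two sets, say $A_1$, has at least two members in $R$.
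Then $\rho(R\cup A_1)\leq 6+6-6=6$ by~\eqref{sub} and Claim~\ref{gap}. But $R\cup A_1$ contains
$R\cup\{X\}$ and omits $Y_1$, contrary to the choice of $R$.
\end{proof}

To finish, let $m$ be the number of edges of $Q$ with at least one end in $S$. By Fact~\ref{cut},
the members of $S\setminus L$ have degree at least $4$, and at least three edges leave $S$.
Since $2m$ is the sum of the degrees over $S$ plus the number of edges leaving $S$,
\begin{equation}\label{first}
2m\geq 4|S|-|L|+3.
\end{equation}
By Claim~\ref{matching}, at least $3|L|-|L|/2$ edges have an end in $L$, so $2m\geq 5|L|$.
Adding this to five times~\eqref{first} gives $12m\geq 20|S|+15$. Therefore
\[
\rho(P)=\rho(R)+5|S|-3m\leq 6-\tfrac{15}{4}<3.
\]
This contradiction proves Theorem~\ref{partition}, and with it Theorem~\ref{main}. \qed

\section{Proof of Theorem~\ref{gr}}

This deduction is the one in~\cite{KY2}, and we include it for completeness.
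Suppose that some triangle-free plane graph $G$ has no $3$-coloring, and choose it with
$|V(G)|+|E(G)|$ minimum. It is $4$-critical, so it has no cut vertex and each face is bounded by a cycle.
If all these cycles had length at least~$5$, then Euler's Formula would give
$3|E(G)|\leq 5|V(G)|-10$, against Theorem~\ref{main}. So some face is bounded by a $4$-cycle
$C=v_1v_2v_3v_4$.

Identifying the nonadjacent vertices $v_1$ and $v_3$ across this face yields a smaller planar graph with no
$3$-coloring. That graph must contain a triangle, so $G$ has a path of length $3$ from $v_1$ to $v_3$.
Likewise, $G$ has a path of length $3$ from $v_2$ to $v_4$. Neither path has an inner vertex on $C$,
as this would create a triangle. By planarity the two paths meet, so they share an inner vertex.
This vertex is adjacent to one of $v_1,v_3$ and to one of $v_2,v_4$, and hence lies in a triangle,
a contradiction. \qed

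\end{document}
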